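# Local Hamiltonian Structures of Principal Hierarchies and of the Generalized Dispersionless KdV Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the local Hamiltonian structures, of every order, of the principal hierarchy of an arbitrary Frobenius manifold, semisimple or not. They are the skew elements of an algebra built from the unit, the Euler field and the endomorphisms of the deformed flat connection. Any two are compatible, and the family cannot be enlarged. For a semisimple manifold of dimension at least two with indecomposable Stokes matrix the list is explicit, and it is complete even for a single equation with distinct characteristic velocities. This gives all local structures of every nonlinear equation in the generalized dispersionless KdV hierarchy with Lax polynomial of degree $n\ge3$. The counterpart of the third structure of the Riemann equation has order $2\lfloor n/2\rfloor-1$.

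## 1. Introduction

The simplest dispersionless Lax equation is the Riemann equation

$$u_t=\tfrac32uu_x. \tag{1.1}$$

Olver and Nutku [1] put it in Hamiltonian form with each of the operators

$$\mathcal D_1=2\partial,\quad \mathcal D_2=u\partial+\partial u,\quad \mathcal D_3=u^2\partial+\partial u^2,\quad \mathcal E=\partial\frac1{u_x}\partial\frac1{u_x}\partial . \tag{1.2}$$

It belongs to the case $n=2$ of the generalized dispersionless KdV hierarchy

$$\frac{\partial E}{\partial t_k}=\{(E^{k/n})_+,E\},\qquad E=p^n+u_0p^{n-2}+\dots+u_{n-2}, \tag{1.3}$$

where $\{A,B\}=A_pB_x-B_pA_x$, $k\geq1$ and $n\nmid k$. Brunelli [2] derived three brackets for (1.3), the last two from an r-matrix, and recovered $\mathcal D_1,\mathcal D_2,\mathcal D_3$ for $n=2$. He expected $\mathcal E$ to have an analogue for every $n$, and asked how to obtain it in the r-matrix formalism.

Many more structures have been found since. Li [3] and Błaszak and Szablikowski [4] obtained infinitely many compatible r-matrix brackets, which in general become nonlocal after Dirac reduction. Pavlov and Tsarev [5] identified the first two structures of a homogeneous Egorov system with the translation and scaling operators of Tsarev's linear system [6]. They also determined when the third metric is flat, a question treated for Frobenius manifolds by Romano [7]. Pavlov [8] extended $\mathcal E$ to flat Egorov systems and obtained local structures of all odd orders from the Sheftel–Teshukov recursion operator (see [9]). For (1.1), Turhan [10] found mutually compatible first and third order operators containing an arbitrary function. In particular $\mathcal E$ is compatible with $\mathcal D_2$ and $\mathcal D_3$, contrary to a remark in [2].

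These works construct structures, or test operators of a prescribed form. Here we find all local structures, with no assumption on the order or on the dependence on $u_x,u_{xx},\dots$. We do this for the principal hierarchy of any Frobenius manifold, of which (1.3) is the case $A_{n-1}$. From [5,6,8] we take the idea of regarding a Hamiltonian operator as a map between solutions of a linear system, together with the translation and scaling operators. The new points are completeness, maximality and the reduction to a single equation, none of which is restricted to a particular Lax polynomial.

Section 2 fixes the setting. In section 3 we reduce the problem to an associative algebra and prove compatibility and maximality (Theorem 1). We compute this algebra in section 4 (Theorem 2). Section 5 treats the semisimple case and single equations (Theorems 3 and 4). In section 6 we return to (1.3), and section 7 contains our conclusions.

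## 2. Dispersionless KdV Hierarchy and Principal Hierarchies

Take a connected complex analytic Frobenius manifold [11] of dimension $N$, with flat coordinates $v^\alpha$, product $\circ$ and unit $e=\partial_1$. We identify vectors and covectors by the flat metric $\langle\,,\rangle$. Let $C_\alpha$ and $U$ be the symmetric operators of multiplication by $\partial_\alpha$ and by the Euler field. Let $\mu$ be the grading operator, which is constant and skew and has $e$ as an eigenvector. Then

$$C_1=I,\quad [C_\alpha,C_\beta]=0,\quad \partial_\alpha C_\beta=\partial_\beta C_\alpha,\quad \partial_\alpha U=C_\alpha+[C_\alpha,\mu]. \tag{2.1}$$

In particular $\partial_1C_\alpha=0$ and $\partial_1U=I$. We write $K_a=a^\alpha C_\alpha$ and $C=K_{v_x}$.

A *local operator* is a matrix differential operator in $\partial=\partial_x$ whose coefficients are analytic functions of $v$ and finitely many of its $x$-derivatives. We work with germs at a point of jet space where $C$ is invertible. This condition is generic, since $C=I$ when $v_x=e$. The evolutionary derivation along a field $Y$ is denoted by $\delta_Y$.

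Put $z=\partial_1$, and let $\mathcal V$ be the space of germs of solutions of

$$\partial_\alpha\psi=C_\alpha z\psi . \tag{2.2}$$

Each solution is the gradient of a density $h(v)$. Let $\mathcal V_j$ be the kernel of $z^j$ in $\mathcal V$, and $\mathcal V_\infty=\bigcup_j\mathcal V_j$. The principal hierarchy [11,12] consists of the flows

$$v_t=X_\phi=C\phi,\qquad \phi\in\mathcal V_\infty .$$

For $\psi\in\mathcal V$ and any $w$, equation (2.2) gives

$$Z\psi=z\psi,\qquad \delta_{Cw}\psi=K_w\partial\psi,\qquad\text{where } Z=C^{-1}\partial . \tag{2.3}$$

The equations $\partial_\alpha\psi^{(l)}=C_\alpha\psi^{(l+1)}$ with $\psi^{(j)}=0$ are compatible by (2.1). This gives a property that we will use repeatedly.

**(J)** *At any point, the vectors $\psi,z\psi,\dots,z^{j-1}\psi$ take arbitrary prescribed values for exactly one $\psi\in\mathcal V_j$.*

So $z$ maps $\mathcal V_{j+1}$ onto $\mathcal V_j$. Also, a local operator that annihilates $\mathcal V_\infty$ is zero, because it can be expanded in powers of $Z$.

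A *local Hamiltonian structure* of a family of flows will mean a skew local operator that satisfies the Jacobi identity and is preserved by these flows. This includes every local Hamiltonian operator with respect to which the flows are Hamiltonian.

For (1.3) we have $N=n-1$. Tangent vectors are polynomials in $p$ of degree at most $n-2$, multiplied modulo $E_p$. The metric is $\langle a,b\rangle=\operatorname{Res}(ab/E_p)$, where Res is the coefficient of $p^{-1}$ at infinity. The operators $U$ and $C$ are multiplication by $E$ and $E_x$. The charges of [2] and their gradients are

$$H_k=\frac nk\int dx\operatorname{Res}E^{k/n},\qquad \psi_k=(E^{k/n-1}E_p)_+ \bmod E_p .$$

The $\psi_k$ with $k<jn$ form a basis of $\mathcal V_j$ [11,12]. Reducing (1.3) modulo $E_p$, differentiating with respect to $u_{n-2}$ and using quasi-homogeneity, we get

$$\frac{\partial E}{\partial t_k}=\frac kn\,C\psi_k,\qquad z\psi_k=\Big(\frac kn-1\Big)\psi_{k-n},\qquad \Big(Uz+\mu+\frac12\Big)\psi_k=\frac kn\,\psi_k, \tag{2.4}$$

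with $\psi_k=0$ for $k<0$.

## 3. Hamiltonian Structures and Their Compatibility

For a local operator $P$ and an arbitrary vector $\phi$ put

$$T_P(\phi)=\delta_{C\phi}P-\partial K_\phi P+PK_\phi\partial . \tag{3.1}$$

If $\phi\in\mathcal V$, then $\partial_\alpha(C_\beta\phi)$ is symmetric in $\alpha,\beta$. So $X_\phi$ is a total derivative, with Fréchet derivative $\partial K_\phi$, and $T_P(\phi)$ is the Lie derivative of $P$ along $X_\phi$. Since (3.1) is a linear differential expression in $\phi$, (J) shows that the hierarchy preserves $P$ exactly when $T_P$ vanishes identically.

By (2.1), $C$ is the total derivative of a matrix function of $v$, and $\delta_{C\phi}C=(CK_\phi)_x$. Let $\psi\in\mathcal V$ and write $P\psi=Cw$. Using (2.3) we find

$$T_P(\phi)\psi=\delta_{C\phi}(Cw)-\partial(K_\phi Cw)=C(\delta_{C\phi}w-K_\phi\partial w). \tag{3.2}$$

For $\phi\in\mathcal V$ the middle expression is the commutator $[X_\phi,Cw]$. Taking $w\in\mathcal V$ shows that the flows commute.

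We need the following observation.

**(K)** *Let $w$ be a function on jet space with $\delta_{C\phi}w=M_\phi\partial w$ for all $\phi\in\mathcal V_\infty$, where $M_\phi$ is linear in the value of $\phi$. Then $w$ depends only on $v$.*

Indeed, suppose that $w$ involves no derivative beyond $v^{(s)}$, with $s\ge1$. At a given point choose $\phi$ with $z^l\phi=0$ for $l<s$ and with $z^s\phi$ arbitrary. The equation becomes $(\partial w/\partial v^{(s)})\,C^{s+1}z^s\phi=0$, so $w$ does not involve $v^{(s)}$.

Now write $P=C\sum_{l=0}^sA_lZ^l$ and suppose $T_P=0$. By (3.2) and (K), $w=\sum_lA_lz^l\psi$ depends only on $v$ for each $\psi\in\mathcal V_\infty$. By (J), so do the $A_l$. The equation $\delta_{C\phi}w=K_\phi\partial w$ is then linear in $v_x$, and at $v_x=e$ it says that $w\in\mathcal V$. The converse follows from (2.3).

Thus the preserved operators are

$$P_A=C\sum_lA_l(v)Z^l,\qquad A=\sum_lA_l(v)z^l\in\mathcal R, \tag{3.3}$$

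where $\mathcal R$ is the algebra of differential operators in $z$ that map $\mathcal V$ to itself. By (J), the condition $A\in\mathcal R$ means

$$\partial_\alpha A_l=C_\alpha\partial_1A_l+[C_\alpha,A_{l-1}],\qquad 0\le l\le s+1, \tag{3.4}$$

with $A_{-1}=A_{s+1}=0$. The last equation says that $A_s$ commutes with every $C_\alpha$. Hence $A_s$ is multiplication by the vector $A_se$, and it is symmetric.

We have $P_{AB}=P_AC^{-1}P_B$, since both sides agree on $\mathcal V$. Also $T_{P^\dagger}=T_P^\dagger$. Therefore $P_{A^*}=P_A^\dagger$ defines an anti-involution of $\mathcal R$. It multiplies the leading coefficient of an element of order $s$ by $(-1)^s$.

By (2.1), $\mathcal R$ contains $z$ and $\Lambda=Uz+\mu+\frac12$. The corresponding operators

$$P_z=\partial,\qquad P_\Lambda=U\partial+C(\mu+\tfrac12)$$

are the two standard Hamiltonian structures, and

$$z\Lambda=(\Lambda+1)z,\qquad z^*=-z,\qquad \Lambda^*=-\Lambda . \tag{3.5}$$

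Let us turn to the Jacobi identity. The Schouten bracket of skew local operators $P,P'$ is

$$[P,P']=\sum_{\rm cyc}\int dx\,\langle\xi_2,(\delta_{P\xi_1}P'+\delta_{P'\xi_1}P)\xi_3\rangle ,$$

where the $\xi_i$ are test covectors. The Jacobi identity is $[P,P]=0$, and compatibility is $[P,P']=0$ [13, Chapter 7].

Put $P\xi_i=Ca_i$ and $P'\xi_i=Cb_i$, and eliminate $\delta_{Ca_1}P'$ and $\delta_{Cb_1}P$ by (3.1). After integration by parts, the terms that do not contain $T$ are

$$\int dx\,\big\langle v_x,\ \xi_{3,x}\circ(a_1\circ b_2+b_1\circ a_2)-\xi_{2,x}\circ(a_3\circ b_1+b_3\circ a_1)\big\rangle .$$

They cancel in the cyclic sum. Hence, for any two skew local operators,

$$[P,P']=\sum_{\rm cyc}\int dx\,\big\langle\xi_2,\big(T_{P'}(a_1)+T_P(b_1)\big)\xi_3\big\rangle . \tag{3.6}$$

So all skew operators (3.3) are Hamiltonian and mutually compatible.

Formula (3.6) also gives a converse. Let $P'$ be skew, with $[P_{z^s},P']=0$ for $s=1,3,5$. Put $\tau_1=\int dx\,\langle\xi_2,T_{P'}(\xi_1)\xi_3\rangle$, and let $\tau_2,\tau_3$ be its cyclic images. Let $Z_i$ act on trilinear functionals by the substitution $\xi_i\to Z\xi_i$. These three operators commute, and (3.6) reads $\sum_iZ_i^s\tau_i=0$ for $s=1,3,5$. By Cramer's rule,

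$$Z_1Z_2Z_3\prod_{i<j}(Z_i^2-Z_j^2)\,\tau_1=0 . \tag{3.7}$$

Every trilinear local functional has a unique form $\int dx\sum\sigma_{ab}(\partial^a\xi_1,\partial^b\xi_2,\xi_3)$. Its leading symbol is the part of highest degree in $\sum\sigma_{ab}\kappa_1^a\kappa_2^b$. On leading symbols, $Z_i$ acts by $\kappa_iC^{-1}$ in the $i$th argument, where $\kappa_3=-\kappa_1-\kappa_2$. Each factor in (3.7) therefore acts by a matrix whose determinant is a nonzero polynomial in the $\kappa$'s; for $Z_i^2-Z_j^2$, set $\kappa_j=0$ to see this. So each factor is injective, and $T_{P'}=0$. We have proved the following.

**Theorem 1.** *For any Frobenius manifold and any skew local operator $P$, these conditions are equivalent:*

1. *$P$ is a local Hamiltonian structure of the principal hierarchy;*
2. *$P=P_A$ with $A\in\mathcal R$ and $A^*=-A$;*
3. *$P$ has zero Schouten bracket with $P_z$, $P_{z^3}$ and $P_{z^5}$.*

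*These operators form a maximal linear space of compatible local Hamiltonian operators.*

For the Riemann equation, (3.4) imposes no condition, so $\mathcal R$ consists of all differential operators in $z=\partial_u$. Restoring the inverse metric, which equals $2$, the elements $z$, $uz+\frac12$, $u^2z+u$ and $z^3$ give $\mathcal D_1$, $\mathcal D_2$, $\mathcal D_3$ and $2\mathcal E$.

## 4. The Algebra of Recursion Operators

We now solve (3.4). Let $\mathcal B$ be the centralizer of $z$ in $\mathcal R$. Its elements are the matrix polynomials $B(v,z)$ with

$$\partial_\alpha B=z[C_\alpha,B]. \tag{4.1}$$

These are the polynomial endomorphisms of the deformed flat connection $\partial_\alpha-zC_\alpha$. They satisfy a flat linear system, so they continue along every path, and $\mathcal B$ may be computed near any point. It always contains $\mathbb C[z]$.

By (J), an element $D\in\mathcal R$ annihilates $\mathcal V_j$ exactly when $D_0=\dots=D_{j-1}=0$. In that case $Dz^{-j}$ is a differential operator satisfying (3.4), so it belongs to $\mathcal R$.

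First let $A\in\mathcal R$ be polynomial in $v^1$, of degree $d$. Then $B=(\operatorname{ad}z)^dA$ lies in $\mathcal B$. By (3.5), $(\operatorname{ad}z)^d\Lambda^d=d!\,z^d$. So $Az^d-B\Lambda^d/d!$ has smaller degree in $v^1$. The space $\sum_i\mathcal B\Lambda^i$ is stable under right multiplication by $z$. Induction on $d$ therefore shows that the elements of $\mathcal R$ polynomial in $v^1$ are exactly

$$A=Dz^{-j},\qquad D\in\sum_i\mathcal B\Lambda^i,\qquad D\,\mathcal V_j=0,\qquad j\geq0. \tag{4.2}$$

Next we control the remaining elements. Let $\mathcal R_s$ be the space of elements of order at most $s$. Consider equations (3.4) with $l\le s$ and $\alpha\ge2$. They form a Cauchy–Kovalevskaya system. It is compatible because, by (2.1), the operators $\partial_\alpha-C_\alpha\partial_1-z\operatorname{ad}C_\alpha$ commute on matrix polynomials modulo $z^{s+1}$. So there is a unique solution for any analytic data $b(y)=(A_0,\dots,A_s)$ on the line $v_0+ye$.

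The coefficients of this system do not depend on $v^1$. Hence each Taylor coefficient of the solution in $v^2,\dots,v^N$ is obtained from $b$ by a differential operator with constant coefficients. The remaining equations $[C_\alpha,A_s]=0$ thus become a system of constant coefficient ordinary differential equations for $b$.

Since $\mathbb C[\partial_y]$ is a principal ideal domain, a substitution invertible over this ring brings the system to the form

$$g_i(\partial_y)c_i=0,\qquad i=1,\dots,(s+1)N^2 . \tag{4.3}$$

If $g_i=0$, then $c_i$ is an arbitrary function. We claim that all the other $c_i$ are polynomials.

Both $a=\operatorname{ad}z$ and $\ell=\operatorname{ad}\Lambda$ preserve $\mathcal R_s$, the latter because $[U,A_s]=0$. They satisfy $[a,\ell]=a$, and $a$ acts on the data as $\partial_y$. Let $g$ be the product of the nonzero $g_i$. The solutions in which only the arbitrary functions are nonzero form the subspace

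$$\mathcal F=g(a)\mathcal R_s=g(a)^2\mathcal R_s ,$$

which has finite codimension. The identity $\ell\,g(a)^2=g(a)^2\ell-2ag'(a)g(a)$ shows that $\ell$ preserves $\mathcal F$. On the finite-dimensional space $\mathcal R_s/\mathcal F$, the relation $[a,\ell]=a$ forces $a$ to be nilpotent. This proves the claim.

By uniqueness, polynomial data give elements polynomial in $v^1$. Truncating the Taylor series of the arbitrary functions, we can therefore approximate any element of $\mathcal R_s$ to any order at $v_0$ by elements (4.2) of $\mathcal R_s$. If the latter form a finite-dimensional space, there are no arbitrary functions, and they exhaust $\mathcal R_s$.

Let us make (4.2) explicit when $D$ is a polynomial in $z$ and $\Lambda$. By (3.5), $\Lambda$ preserves each $\mathcal V_j$. Let $\chi_j$ be its minimal polynomial there and put $d_j=\deg\chi_j$, with $\chi_j=1$ for $j\le0$.

The terms of $D=\sum_lf_l(\Lambda)z^l$ have distinct eigenvalues under $\operatorname{ad}\Lambda$. So $D$ annihilates $\mathcal V_j$ only if each term does, that is, only if $\chi_{j-l}$ divides $f_l$ for every $l$. We obtain the subalgebra

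$$\mathcal W=\bigoplus_{j\in\mathbb Z}\mathbb C[\Lambda]\,\chi_j(\Lambda)\,z^{-j}\subset\mathcal R . \tag{4.4}$$

It is stable under $*$, since $(f(\Lambda)z^{-j})^*=(-1)^jf(j-\Lambda)z^{-j}$.

For monic $f$, the element $f(\Lambda)z^{-j}$ has order $\deg f-j$ and leading coefficient $U^{\deg f}$. The powers of $U$ are linearly independent over $\mathbb C$, because $\partial_1U=I$. Hence the number of independent elements of $\mathcal W$ of order $s$, modulo lower orders, is

$$\nu_s=s+1+\#\{j\ge1:\ d_j-j\le s\}. \tag{4.5}$$

This is finite for every $s$ exactly when $d_j-j\to\infty$. Finally, (3.5) shows that the centralizer of $z$ in $\mathcal W$ is $\mathbb C[z]$. Collecting these facts gives the classification.

**Theorem 2.** *For any Frobenius manifold, $\mathcal R_s$ is the closure, in the sense of Taylor series, of the operators (4.2) of order at most $s$. The equality $\mathcal R=\mathcal W$ holds if and only if $\mathcal B=\mathbb C[z]$ and $d_j-j\to\infty$. In that case the nonzero local Hamiltonian structures are the operators $P_A$ with*

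$$A=\sum_jf_j(\Lambda)z^{-j}\ne0,\qquad \chi_j\mid f_j,\qquad f_j(j-\Lambda)=(-1)^{j+1}f_j(\Lambda). \tag{4.6}$$

*All have odd order. Modulo lower orders, exactly $\nu_s$ of odd order $s$ are independent.*

The last statement follows from the action of $*$ on leading coefficients, on passing from $A$ to $\frac12(A-A^*)$.

Every flow is actually Hamiltonian with respect to each operator (4.6), near a generic point. The leading coefficient of $A$ is a nonzero polynomial in $U$, so it is generically invertible. Solutions of (2.2) are determined by arbitrary data on the line $v_0+ye$, where $A$ acts as an ordinary differential operator. So $A\psi=\phi$ has a solution $\psi\in\mathcal V$. Then $X_\phi=P_A\psi$, and $\psi$ is the gradient of a density $h(v)$.

Call $\mu$ *nonresonant* if no two of its eigenvalues differ by a nonzero integer. Put $\chi=\chi_1$, the minimal polynomial of $\mu+\frac12$, and $m=\deg\chi$. On $\mathcal V_{i+1}/\mathcal V_i$ the operator $\Lambda$ acts as $\mu+\frac12+i$. In the nonresonant case these spectra are disjoint, so for $m\geq2$

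$$\chi_j(\Lambda)=\prod_{i=0}^{j-1}\chi(\Lambda-i),\qquad \nu_s=s+1+\Big\lfloor\frac s{m-1}\Big\rfloor . \tag{4.7}$$

Then $\mathcal W$ is generated by $z$, $\Lambda$ and $w=\chi(\Lambda)z^{-1}$, with $wz=\chi(\Lambda)$ and $zw=\chi(\Lambda+1)$. It is a generalized Weyl algebra in the sense of Bavula and Hodges [14]. For $m=2$, $P_w$ is the third first-order structure of [5,7].

## 5. Semisimple Manifolds and Single Equations

Let the manifold be semisimple. At a generic point the eigenvalues $r_i$ of $U$ are distinct, and they are canonical coordinates. Let $\epsilon_i$ be the orthonormal eigenvectors and $F=(\epsilon_1,\dots,\epsilon_N)$.

We use the following facts from [15, Lecture 4]. The system

$$z\frac{dY}{dz}=(zU+\mu)Y,\qquad \partial_\alpha Y=zC_\alpha Y \tag{5.1}$$

has fundamental solutions $Y_\pm=(F+O(1/z))e^{z\operatorname{diag}(r_i)}$ in two sectors of opening greater than $\pi$ that cover $\mathbb C^*$. On the two overlaps, $Y_-=Y_+S$ and $Y_-=Y_+S^T$. The Stokes matrix $S$ is constant and, in a suitable ordering, triangular with unit diagonal. The monodromy at $z=0$ is conjugate to $(S^TS^{-1})^{\pm1}$.

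We call $S$ *indecomposable* if no reordering makes it block diagonal. Equivalently, the only diagonal matrices commuting with it are scalar.

We first compute $\mathcal B$. For $B\in\mathcal B$ of order $s$, regarded as a matrix polynomial,

$$[\Lambda,B]=[zU+\mu,B]-z\frac{\partial B}{\partial z}\in\mathcal B .$$

The coefficient of $z^s$ is $[U,B_{s-1}]+[\mu,B_s]-sB_s$. It must be diagonal in the frame $F$, while the two commutators have zero diagonal. So $[\Lambda,B]+sB$ has order less than $s$. It follows that $\mathcal B$ is spanned by homogeneous elements, which satisfy $[\Lambda,B]=-sB$ with $s$ the order of $B$.

For such an element, $G=z^{-s}B$ maps solutions of (5.1) to solutions. Hence $GY_\pm=Y_\pm b_\pm$ with $b_\pm$ constant. As $z\to\infty$ in the corresponding sector,

$$e^{z\operatorname{diag}(r_i)}\,b_\pm\,e^{-z\operatorname{diag}(r_i)}\to F^{-1}B_sF .$$

Each function $e^{z(r_i-r_j)}$ with $i\ne j$ is unbounded in the sector, so $b_+=b_-=F^{-1}B_sF$. This diagonal matrix commutes with $S$. If $S$ is indecomposable, it is a scalar $b$. Then $B-bz^s$ has lower order and the same eigenvalue $-s$, so it vanishes. Thus $\mathcal B=\mathbb C[z]$.

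Conversely, suppose that a nonscalar diagonal matrix $b$ commutes with $S$, and hence with $S^T$. Then $Y_\pm bY_\pm^{-1}$ is single-valued, is bounded at infinity, and has at most a pole at the regular singular point $z=0$. Multiplying by a power of $z$ gives a nonscalar element of $\mathcal B$.

Next we examine $d_j$. Since $z^l$ maps $\mathcal V_{i+l}$ onto $\mathcal V_i$, the polynomial $\chi_i(\Lambda-l)$ divides $\chi_j$ for $0\le l\le j-i$. Suppose some $\chi_i$ has a multiple root, or two roots that are not congruent modulo $\mathbb Z$. Then $d_j\ge2(j-i+1)$, and $d_j-j\to\infty$.

Otherwise $\Lambda$ is diagonalizable on $\mathcal V_\infty$, with congruent eigenvalues. Each eigenvector $\phi_0\in\mathcal V_1$ of $\mu$, with eigenvalue $\lambda$, then extends to a chain of eigenvectors of $\Lambda$ with $z\phi_l=\phi_{l-1}$. The series $\sum_l\phi_lz^{\lambda+l}$ solve the first equation (5.1), and they converge because $z=0$ is Fuchsian. They give a basis of solutions, so the monodromy is scalar. Hence $S^T$ is proportional to $S$, which forces $S=I$.

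For $N=1$ we have $d_j=j$. Together with Theorem 2, these facts give:

**Theorem 3.** *For a semisimple Frobenius manifold, $\mathcal R=\mathcal W$ if and only if $N\ge2$ and the Stokes matrix is indecomposable.*

For nonresonant $\mu$ one can avoid $S$. The lowest coefficient $B_l$ of a homogeneous $B$ satisfies $[\mu,B_l]=(l-s)B_l$, so $l=s$. Thus $B=K_az^s$, where $a$ is a constant eigenvector of $\mu$ with the same eigenvalue as $e$. If this eigenvalue is simple, $\mathcal B=\mathbb C[z]$.

This applies to the orbit space of every irreducible finite Coxeter group of rank $N\ge2$. There the eigenvalues of $\mu+\frac12$ are the exponents divided by the Coxeter number, and $e$ corresponds to the simple exponent $1$ [11]. So (4.6) and (4.7) hold, with $m$ the number of distinct exponents. That is, $m=N$, except that $m=N-1$ for $D_N$ with $N$ even.

Let us now show that one equation suffices. Assume $N\ge2$ and $\mathcal B=\mathbb C[z]$. Take $\theta_0\in\mathcal V$ such that $K=K_{\theta_0}$ has distinct eigenvalues $\lambda_i$, and put $\partial_t=\delta_{C\theta_0}$. Suppose that this flow preserves a local operator $P$ with $T_P\neq0$. We will derive a contradiction, shrinking the domain when necessary.

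For $\phi\in\mathcal V_\infty$ write $T_P(\phi)=C\sum_{l\le s}G_l(\phi)Z^l$, where $G_s(\phi)$ is not zero for all $\phi$. The flows commute, so $T_P(\phi)$ is also preserved by $\partial_t$. By (3.2) and (J),

$$\partial_tG_l-K\partial G_l+[G_{l-1},K]C=0 .$$

For $l=s+1$ this says that $G_s$ is diagonal in the frame $F$. For $l=s$, the diagonal part says that its entries satisfy $(\partial_t-\lambda_i\partial)g_i=0$. Fix $i$ such that $g_i$ does not vanish for all $\phi$.

For $\theta\in\mathcal V$ let $\theta^i$ be the eigenvalue of $K_\theta$ on $\epsilon_i$, and put $\nabla_\theta=\delta_{C\theta}-\theta^i\partial$. These derivations annihilate $r_i$. The commutator of two of them is a multiple of $\partial$ that annihilates $r_i$, and $r_{i,x}\ne0$ because it is an eigenvalue of $C$. So they commute.

Let $\mathcal J$ be the set of operators $D=\sum_lD_lz^l$, whose coefficients are row vectors depending on jets, such that $\nabla_{\theta_0}(D\phi)=0$ for all $\phi\in\mathcal V_\infty$. It contains the nonzero operator $\phi\mapsto g_i$. By (2.3), $\nabla_\theta(D\phi)=D^\theta\phi$, where

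$$D_l^\theta=\nabla_\theta D_l+D_{l-1}(K_\theta-\theta^i)C . \tag{5.2}$$

If $D\in\mathcal J$ has order at most $q$, then $D^{\theta_0}_{q+1}=0$ gives $D_q=\rho\,\epsilon_i^T$ for a scalar $\rho$. Since $\epsilon_i$ has constant length, (5.2) gives $D_q^\theta\epsilon_i=\nabla_\theta\rho$. In particular $\nabla_{\theta_0}\rho=0$, so we may divide $D$ by $\rho$.

Choose $D\ne0$ of the least order $q$ that occurs on any open subset, normalized by $\rho=1$. As the derivations commute, $D^\theta\in\mathcal J$. Moreover $D^\theta_{q+1}=0$ and $D_q^\theta\epsilon_i=0$. So $D^\theta$ has order less than $q$, and it vanishes.

By (K), $D\phi$ depends only on $v$, and by (J) so do the $D_l$. Setting $v_x=e$ in $\nabla_\theta(D\phi)=0$ gives

$$\partial_\alpha(D\phi)=(\partial_\alpha r_i)\,\partial_1(D\phi). \tag{5.3}$$

Thus $D\phi$ is a function of $r_i$ alone. The same is true of $\partial_1(D\phi)-Dz\phi$, so $\sum_l(\partial_1D_l)z^l$ lies in $\mathcal J$. Its order is less than $q$ because $\partial_1\epsilon_i=0$, and therefore $\partial_1D_l=0$.

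Now (5.3) reads $\partial_\alpha D=zD(\partial_\alpha r_i-C_\alpha)$. It follows that $B=D(-z)^TD(z)$ satisfies (4.1). Its leading coefficient $(-1)^q\epsilon_i\epsilon_i^T$ has rank one, which contradicts $\mathcal B=\mathbb C[z]$. We have proved:

**Theorem 4.** *Take a semisimple Frobenius manifold with $N\ge2$ and indecomposable Stokes matrix. A local operator preserved by one flow with distinct characteristic velocities is preserved by the whole principal hierarchy. The nonzero local Hamiltonian structures of that single equation are exactly those given by (4.6).*

## 6. Third and Higher Structures of the Dispersionless KdV Hierarchy

Let $n\ge3$. The hierarchy (1.3) corresponds to the Coxeter group $A_{n-1}$, so $m=n-1$. By (2.4), the roots of $\chi_j$ are the numbers $k/n$ with $0<k<jn$ and $n\nmid k$, and they are simple.

Every flow with $k\ge2$ has generically distinct velocities. These are the values of $\frac kn\psi_k$ at the roots of $E_p$. The roots are free apart from having zero sum, and permuting them permutes the velocities. So if two velocities coincided identically, all would. Then $\psi_k$ would be a function times $e$, and (2.2) would make that function constant. By (2.4) this happens only for $k=1$.

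Theorem 4 therefore applies: *each nonlinear equation in (1.3) has exactly the local Hamiltonian structures (4.6).* Modulo lower orders there are $s+1+\lfloor s/(n-2)\rfloor$ of each odd order $s$:

| order | $n=3$ | $n=4$ | $n=5$ | $n\ge6$ |
|---|---|---|---|---|
| 1 | 3 | 2 | 2 | 2 |
| 3 | 7 | 5 | 5 | 4 |

The Hamiltonians follow from (2.4). For $A=f(\Lambda)z^{-j}\in\mathcal W$ and $k+jn>0$,

$$P_A\frac{\delta H_k}{\delta{\bf u}}=\frac{\Gamma(k/n)}{\Gamma(k/n+j+1)}\,f\Big(\frac kn+j\Big)\frac{\partial{\bf u}}{\partial t_{k+jn}} . \tag{6.1}$$

For $A=z$ and $A=\Lambda$ these are the first two Hamiltonian forms of [2]. A third form, with Hamiltonian $H_{k-n}$ for the $k$th flow, requires $j=1$. By (4.6), the polynomial of least degree that can then be used is

$$f(\Lambda)=\Big(\Lambda-\frac12\Big)^{\varepsilon}\,\prod_{i=1}^{n-1}\Big(\Lambda-\frac in\Big),$$

where $\varepsilon=0$ for odd $n$ and $\varepsilon=1$ for even $n$. The operator $\mathcal D_3=P_{f(\Lambda)z^{-1}}$ has order $2\lfloor n/2\rfloor-1$, and

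$$\frac{\partial{\bf u}}{\partial t_k}=\frac{k(k-n)}{n^2f(k/n)}\,\mathcal D_3\frac{\delta H_{k-n}}{\delta{\bf u}},\qquad k>n. \tag{6.2}$$

This formula also holds for $n=2$, where it gives the operator in (1.2) and the factor $k(k-2)/(k-1)^2$ of [2, (4.11)]. That factor is specific to $n=2$. For $n=3$ the factor is $k(k-3)/((k-1)(k-2))$, and

$$\mathcal D_3=U^2\partial+C(U+U\mu+\mu U).$$

For $n\ge4$ there is no third local structure of first order, in agreement with the flatness criteria of [5,7]. The operator (6.2) takes its place.

Finally, let us put the analogue of $\mathcal E$ in Lax form. A dual $Q=\sum_{i=1}^{n-1}q_ip^{-i}$ corresponds under the metric to the vector $(E_pQ)_+$. With $\operatorname{Tr}=\int dx\operatorname{Res}$, the first bracket of [2] is $\operatorname{Tr}E\{V,Q\}$, and its operator is $P_zQ=\{E,Q\}_+$. Hence $ZQ$ is the unique dual with

$$E_x\,(E_p\,ZQ)_+\equiv\{E,Q\}_+\pmod{E_p}.$$

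Since $P_{z^3}=-Z^\dagger P_zZ$, the third order bracket is

$$\{\operatorname{Tr}EQ,\operatorname{Tr}EV\}_{\mathcal E}=\operatorname{Tr}E\{ZQ,ZV\}. \tag{6.3}$$

This is Pavlov's operator [8], written through the Lie–Poisson bracket of the Lax polynomial. By Theorem 1 it is compatible with all the other local structures. For $n=2$ we have $Z(qp^{-1})=(q_x/u_x)p^{-1}$, and (6.3) gives $2\mathcal E$.

## 7. Conclusions

For every Frobenius manifold, the local Hamiltonian structures of the principal hierarchy form one maximal compatible family. It is determined by the endomorphisms of the deformed flat connection and by the action of the Euler field. In the indecomposable semisimple case with $N\geq2$, it is the explicit family (4.6), and a single equation with distinct velocities admits no other local structure. For the generalized dispersionless KdV hierarchy this replaces the three brackets of [2] by a complete list, with Hamiltonians given by (6.1).

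The classification concerns local operators with analytic coefficients and no explicit dependence on $x$ or $t$. The operators (4.6) of order greater than one are singular where $\det C=0$, as $\mathcal E$ is at $u_x=0$. Two questions remain for manifolds that are nowhere semisimple: to compute $\mathcal B$ from Stokes data, and to find the analogue of Theorem 4.
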